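\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Cor}[Le]{Corollary}

\begin{document}

\title{On maximal growth of Fourier multipliers\\ with non-constant homogeneous phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the order of the $L_p$ norm of the Fourier multiplier $e^{i\lambda\varphi(\xi/|\xi|)}$, simultaneously in $\lambda$ and $p$, for every non-constant smooth phase $\varphi$ and in every dimension $d\geq2$. We also determine how much smoothness this growth law requires.
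\end{abstract}

\section{Setting}

This note continues the study of Maz'ya's Problem 4.2 in \cite{Mazya}. Let $d\geq 2$, let $\varphi$ be a real-valued function on $S^{d-1}$, and put $\Phi(\xi)=\varphi(\xi/|\xi|)$. Denote by $A_\lambda$ the Fourier multiplier on $\R^d$ with the symbol $e^{i\lambda\Phi}$, $\lambda\in\R$. Stolyarov \cite{Stolyarov} proved that $\|A_\lambda\|_{L_p\to L_p}=O(|\lambda|^{d|1/2-1/p|})$ for smooth $\varphi$, and in each dimension he exhibited one phase that attains this order. Bulj \cite[Remark 1]{Bulj} asked whether, for $d\geq3$, there is a non-constant smooth phase such that
\[
\liminf_{\lambda\to\infty}\lambda^{-d|\frac12-\frac1p|}\|A_\lambda\|_{L_p\to L_p}=0.
\]
We show that there is none, and we also find the dependence on $p$. We write $p^*=\max(p,\frac{p}{p-1})$. The symbol $W_2^s$ denotes the $L_2$-based Sobolev space, and $C^{1,1}$ is the class of functions with Lipschitz gradient.

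\begin{Th}\label{Main}
Let $d\geq 2$ and let $\varphi$ be non-constant. Assume that $\varphi$ is smooth or, more generally, that $\varphi\in C^{1,1}(S^{d-1})\cap W_2^{d/2}(S^{d-1})$. There are positive constants $c$ and $C$, depending on $d$ and $\varphi$ only, such that
\begin{gather}
c\,p^*|\lambda|^{d|\frac12-\frac1p|}\leq\|A_\lambda\|_{L_p\to L_p}\leq C\,p^*|\lambda|^{d|\frac12-\frac1p|},\label{Strong}\\
c\,|\lambda|^{\frac d2}\leq\|A_\lambda\|_{L_1\to L_{1,\infty}}\leq C\,|\lambda|^{\frac d2}\label{Weak}
\end{gather}
for all $p\in(1,\infty)$ and $|\lambda|\geq 1$.
\end{Th}

The main point is the estimate from below. It involves no curvature assumption, and it depends on the phase only through the two numbers
\[
a=\max_{\xi\neq0}|\xi|\,|\nabla\Phi(\xi)|,\qquad b=\operatorname*{ess\,sup}_{\xi\ne0}|\xi|^2\,\|\nabla^2\Phi(\xi)\|,
\]
where $\|\cdot\|$ is the operator norm of a matrix. We agree that an unbounded operator has infinite norm.

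\begin{Th}\label{Below}
For every $d\geq2$ there is $c_d>0$ such that
\[
\|A_\lambda\|_{L_p\to L_p}\geq c_d\Big(\frac ab\Big)^{\frac{3d}{2}}p^*\min(1,a|\lambda|)\,(1+a|\lambda|)^{d|\frac12-\frac1p|}
\]
for all non-constant $\varphi\in C^{1,1}(S^{d-1})$, all $p\in(1,\infty)$, and all $\lambda\in\R$.
\end{Th}

When $d\geq3$, the class $C^{1,1}$ cannot be replaced with a wider H\"older class.

\begin{St}\label{Example}
Let $d\geq3$ and $\alpha\in(0,1)$. There exist a non-constant $\varphi\in C^{1,\alpha}(S^{d-1})$ and numbers $\kappa<d$ and $C$ such that $\|A_\lambda\|_{L_p\to L_p}\leq Cp^*|\lambda|^{\kappa|1/2-1/p|}$ for all $p\in(1,\infty)$ and $|\lambda|\geq1$.
\end{St}

This allows us to locate the critical smoothness for each individual $p$.

\begin{Cor}\label{Threshold}
Let $d\geq3$, $p\in(1,\infty)\setminus\{2\}$, and $s_0=\max(2,d|1/2-1/p|)$. If $s>s_0$, then $\|A_\lambda\|_{L_p\to L_p}\asymp|\lambda|^{d|1/2-1/p|}$, $|\lambda|\geq1$, for every non-constant $\varphi$ in the H\"older class $C^s(S^{d-1})$. If $s<s_0$, this assertion is false.
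\end{Cor}

The corollary makes no claim about $s=s_0$. In the plane, one derivative is enough.

\begin{St}\label{Plane}
If $d=2$, then \eqref{Strong} and \eqref{Weak} hold for every non-constant $\varphi\in W_2^1(S^1)$.
\end{St}

Let us compare these statements with earlier work. An upper bound with an extra logarithm goes back to Maz'ya and Ha\u{\i}kin \cite{MH}, and the planar case was studied in \cite{DPV}. For smooth $\varphi$, the upper bounds in \eqref{Strong} and \eqref{Weak} are due to Bulj and Kova\v{c} \cite{BK}. They proved the matching lower bounds for special phases in even dimensions and left odd dimensions open. The result closest to ours is that of Bulj \cite{Bulj}. He obtained the lower bound $c(p,\varphi)|\lambda|^{d|1/2-1/p|}$ for all non-constant smooth phases when $d=2$, and for smooth phases with a non-degenerate local extremum (hence for generic ones) when $d\geq3$. In \cite[Remark 2]{Bulj} he notes that the method of \cite{BK} also gives the sharp dependence on $p$ for smooth planar phases, and that neither approach appears to give it for $d\geq3$. Theorem \ref{Main} settles the questions raised in both remarks.

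We prove Theorem \ref{Below} in Sections \ref{SRange} and \ref{SBelow}. Lebedev \cite{Leb2} showed how to bound the Fourier transform of $e^{i\lambda\Phi}$ from below under the \emph{assumption} that the range of $\nabla\Phi$ has positive measure. In Section \ref{SRange} we show, with an explicit bound, that a non-constant homogeneous phase always has this property. Section \ref{SBelow} applies a version of Lebedev's argument on infinitely many scales at once, which produces the factor $p^*$. In Section \ref{SAbove} we extend the upper bounds of \cite{BK} to Sobolev phases and derive Theorem \ref{Main} and Corollary \ref{Threshold}. Propositions \ref{Example} and \ref{Plane} are proved in Sections \ref{SExample} and \ref{SPlane}.

The notation $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In Sections \ref{SRange} and \ref{SBelow} all constants depend on $d$ only. Later they may depend on the phase. They never depend on $\lambda$, and they depend on $p$ only in Corollary \ref{Threshold} and its proof. We set $\hat f(\xi)=\int f(x)e^{-2\pi i\scp{x}{\xi}}\,dx$, and $B_r(x)$ is the open ball of radius $r$ centered at $x$.

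\section{Range of the gradient}\label{SRange}

In this section and the next one, $\varphi\in C^{1,1}(S^{d-1})$ is non-constant. In proving Theorem \ref{Below}, we may rotate the coordinates, add a constant to $\varphi$, and move a non-zero real factor from $\varphi$ to $\lambda$. Thus we assume that $\lambda>0$ and
\[
a=1,\qquad \Phi(e_1)=0,\qquad |y_0|=1,\quad\text{where}\quad y_0=\nabla\Phi(e_1).
\]
Then $|\Phi|\leq\pi$ and $|\nabla\Phi(\xi)|\leq1/|\xi|$. Euler's identity $\nabla^2\Phi(\xi)\xi=-\nabla\Phi(\xi)$ shows that $b\geq1$. By Taylor's formula,
\begin{equation}\label{Taylor}
\big|\Phi(\xi+z)-\Phi(\xi)-\scp{\nabla\Phi(\xi)}{z}\big|\leq 2b\frac{|z|^2}{|\xi|^2},\qquad |z|\leq\frac{|\xi|}{2}.
\end{equation}

\begin{St}\label{Range}
The Lebesgue measure of the compact set
\[
Y=\Big\{\nabla\Phi(\xi)\,\Big|\;\tfrac18\leq|\xi|\leq4\Big\}\cap\Big\{y\in\R^d\,\Big|\;\tfrac12\leq|y|\leq\tfrac32\Big\}
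\]
is at least $(1000\,d^2b)^{-d}$.
\end{St}

The statement is suggested by the developability theorems for the equation $\det\nabla^2u=0$, see \cite{HN,JP}. They say that the gradient of a solution is constant along segments that are as long as possible, whereas $\nabla\Phi$ decays at infinity. We do not use these theorems. Instead, we apply a deformation argument of the kind familiar from minimax theory to the function $\Phi(\xi)-\scp{y}{\xi-e_1}$. The variable $\xi$ performs a fast gradient descent, while $y$ moves along curves that almost avoid $Y$.

\begin{proof}
Put $h=(1000\,d^2b)^{-1}$ and suppose that $|Y|<h^d$. Choose an open set $U\supset Y$ with $|U|<h^d$. Let $D$ and $B$ be the closures of $B_{1/2}(y_0)$ and $B_{1/4}(0)$, respectively.

\emph{Step 1: curves that almost avoid $U$.} For $z=(z_2,\ldots,z_d)\in[0,h]^{d-1}$, consider the lines
\[
\ell_k=\{y_0+(s,z+hk)\mid s\in\R\},\qquad k\in\Z^{d-1}.
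\]
By Fubini's theorem, the total length of the sets $\ell_k\cap U$, averaged over $z$, equals $h^{1-d}|U|<h$. Fix $z$ for which this total length is less than $h$.

Define a staircase function $\sigma\colon\R\to\R$ by the rules $\sigma(s)=\min(s,h)$ for $s\in[0,1]$ and $\sigma(s+1)=\sigma(s)+h$. It is $1$-Lipschitz and satisfies $|\sigma(s)-hs|\leq h$. Outside the set $\Z+[0,h]$, it is locally constant and takes values in $h\Z$. For $v\in B$ and $t\in[0,1/16]$, set
\[
\gamma_v(t)=y_0+\Big(v_1-t,\ z_2+\sigma\Big(t+\frac{v_2}{h}\Big),\ \ldots,\ z_d+\sigma\Big(t+\frac{v_d}{h}\Big)\Big).
\]
This function is continuous in $(v,t)$, and
\begin{equation}\label{Curves}
|\gamma_v(t)-(y_0+v-te_1)|\leq3\sqrt d\,h,\qquad|\gamma_v'(t)|\leq\sqrt d\quad\text{for a.e. }t.
\end{equation}
In particular, $\gamma_v(t)\in D$.

Given $v$, call a moment $t$ \emph{exceptional} if $t+v_j/h\in\Z+[0,h]$ for some $j\geq2$, or if $\gamma_v(t)\in U$. The moments of the first kind form a set of measure at most $(d-1)h$. At any other moment, $\gamma_v(t)$ lies on one of the lines $\ell_k$ and $\gamma_v'(t)=-e_1$. By the choice of $z$, the remaining exceptional moments therefore have measure at most $h$. Thus, for every $v\in B$, the set of exceptional moments has measure at most $dh$.

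\emph{Step 2: the descent.} Multiplying $\Phi$ by a smooth cutoff, we obtain a function $u$ on $\R^d$ that has bounded Lipschitz gradient and equals $\Phi$ for $|\xi|\geq1/10$. Put $w(y)=4$ for $y\in U$ and $w(y)=1/8$ for $y\notin U$. There is $\eps>0$ such that
\begin{equation}\label{Gap}
|\nabla u(\xi)-y|\geq\eps\qquad\text{whenever}\quad y\in D\quad\text{and}\quad|\xi|\geq w(y).
\end{equation}
Indeed, if $|\xi|\geq4$, then $|\nabla u(\xi)|\leq1/4$, while $|y|\geq1/2$. Otherwise, $(\xi,y)$ lies in the compact set $\{1/8\leq|\xi|\leq4\}\times(D\setminus U)$, on which $\nabla u(\xi)\neq y$ because $Y\subset U$.

Let $N=\sqrt d\,\eps^{-2}$ and $r=1/(4b)$. Define $\xi_v(t)$ as the solution of the Cauchy problem
\[
\xi_v'=-N(1+|\xi_v|)\big(\nabla u(\xi_v)-\gamma_v(t)\big),\qquad\xi_v(0)=e_1+rv.
\]
The right-hand side is continuous in all the variables, and it is locally Lipschitz and of at most linear growth in $\xi_v$. Hence the solution exists on $[0,1/16]$ and is continuous in $(v,t)$. Consider the function
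\[
G_v(t)=u(\xi_v(t))-\scp{\gamma_v(t)}{\xi_v(t)-e_1}.
\]
It is Lipschitz in $t$. Since $\scp{\gamma_v'}{e_1}=-1$, we have almost everywhere
\[
G_v'=-1-\scp{\gamma_v'}{\xi_v}-N(1+|\xi_v|)\,|\nabla u(\xi_v)-\gamma_v|^2\leq-1+w(\gamma_v)|\gamma_v'|.
\]
The inequality is clear if $|\xi_v|<w(\gamma_v)$. In the opposite case, \eqref{Gap} and the choice of $N$ even give $G_v'\leq-1$. Consequently, $G_v'\leq-7/8$ at almost all non-exceptional moments, and $G_v'\leq-7/8+4\sqrt d$ at almost all exceptional ones. Integration yields
\[
G_v(t)\leq G_v(0)-\tfrac78t+4d^2h.
\]
By \eqref{Taylor} and \eqref{Curves},
\[
G_v(0)=\big(\Phi(e_1+rv)-\scp{y_0}{rv}\big)-\scp{\gamma_v(0)-y_0}{rv}\leq2br^2|v|^2-r|v|^2+d^2h=-\frac r2|v|^2+d^2h.
\]
Since $r/2\leq7/8$, we conclude that
\begin{equation}\label{Descent}
G_v(t)\leq-\frac r2\big(|v|^2+t\big)+5d^2h.
\end{equation}

\emph{Step 3: the contradiction.} We stop the descent at the moment $t(v)=1/16-|v|^2$. By \eqref{Descent},
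\[
G_v(t(v))\leq-\frac{1}{128b}+\frac{1}{200b}<0\qquad\text{for all }v\in B.
\]
On the other hand, $t(v)=0$ on $\partial B$, so the continuous mapping $v\mapsto r^{-1}(\xi_v(t(v))-e_1)$ is the identity on $\partial B$. By Brouwer's theorem, it vanishes at some $v\in B$. For this $v$ we have $G_v(t(v))=u(e_1)=0$, a contradiction.
\end{proof}

\section{Estimate from below}\label{SBelow}

We keep the normalization of Section \ref{SRange}. A Fourier multiplier has the same norm on $L_p$ and on its dual, so we assume $p\in(1,2]$. In this range, $(p-1)^{-1/p}\asymp p^*$.

Fix a Schwartz function $f$ such that $0\leq\hat f\leq1$ and $\hat f(\xi)=1$ for $|\xi|\leq6$. Note that $\|f\|_{L_p}\lesssim1$. Fix also $\psi\in C_0^\infty(B_1(0))$ with $0\leq\psi\leq1$ and $\psi(0)=1$. If $\hat F\in L_1$, $g\in C_0^\infty(\R^d)$, and $R>0$, then the Fourier inversion formula gives
\begin{equation}\label{Packet}
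\Big|\int F(x_0+x)e^{-2\pi i\scp{\xi_0}{x}}g\Big(\frac xR\Big)\,dx\Big|=\Big|\int\hat F\Big(\xi_0+\frac\zeta R\Big)e^{2\pi i\scp{x_0}{\zeta}/R}\,\hat g(-\zeta)\,d\zeta\Big|
\end{equation}
for all $x_0,\xi_0\in\R^d$. The next lemma is a variant of \cite[Lemma 1]{Leb2}. We localize in space rather than in frequency, so that different scales will not interact.

\begin{Le}\label{Mass}
There is $C_1\geq1$ with the following property. If $\lambda\geq1$ and $0<|\xi_0|\leq4$, then
\[
\int\limits_{B_R(x_0)}|A_\lambda f|\geq\frac12,\qquad\text{where}\quad x_0=-\frac{\lambda}{2\pi}\nabla\Phi(\xi_0),\quad R=\frac{C_1\sqrt{\lambda b}}{|\xi_0|}.
\]
\end{Le}

\begin{proof}
Let $F=A_\lambda f$. We claim that
\[
\Big|\hat F(\xi_0+z)e^{2\pi i\scp{x_0}{z}}-e^{i\lambda\Phi(\xi_0)}\Big|\leq8\lambda b\frac{|z|^2}{|\xi_0|^2},\qquad z\in\R^d.
\]
If $|z|\leq|\xi_0|/2$, then $\hat f(\xi_0+z)=1$ and the claim follows from \eqref{Taylor}. Otherwise, the left-hand side is at most $2$ and the right-hand side is at least $2$. For $z=\zeta/R$, the right-hand side equals $8|\zeta|^2/C_1^2$. Since $\int\hat\psi=1$, formula \eqref{Packet} with $g=\psi$ implies
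\[
\int\limits_{B_R(x_0)}|F|\geq1-\frac{8}{C_1^2}\int|\zeta|^2|\hat\psi(\zeta)|\,d\zeta.
\]
It remains to take $C_1$ large enough.
\end{proof}

Put $C_2=(64\pi C_1)^2$. We treat the cases $\lambda\geq C_2b$ and $\lambda\leq C_2b$ separately.

\begin{Le}\label{Large}
If $\lambda\geq C_2b$, then $\|A_\lambda f\|_{L_p}\gtrsim p^*\,b^{-3d/2}\lambda^{d/p-d/2}$.
\end{Le}

\begin{proof}
Let $X=-\frac{\lambda}{2\pi}Y$ and $\rho=8C_1\sqrt{\lambda b}$. By our assumption, $\rho\leq\lambda/(8\pi)$, and by Proposition \ref{Range}, $|X|\gtrsim(\lambda/b)^d$. Choose a maximal collection of points $x_1,\ldots,x_n\in X$ with mutual distances at least $2\rho$. Then $n\gtrsim|X|\rho^{-d}$. The balls $B_\rho(x_k)$ are disjoint and lie in the annulus $\lambda/(8\pi)<|x|<\lambda/\pi$. Therefore all the balls
\[
B_{j,k}=B_{8^j\rho}(8^jx_k),\qquad j\geq0,\quad1\leq k\leq n,
\]
are pairwise disjoint.

By the definition of $Y$, we have $x_k=-\frac{\lambda}{2\pi}\nabla\Phi(\xi)$ for some $\xi$ with $1/8\leq|\xi|\leq4$. Apply Lemma \ref{Mass} with $\xi_0=8^{-j}\xi$. Since $\nabla\Phi$ is homogeneous of order $-1$, we get $x_0=8^jx_k$ and $R\leq8^j\rho$. Thus $\int_{B_{j,k}}|A_\lambda f|\geq1/2$ for all $j$ and $k$. By H\"older's inequality,
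\[
\|A_\lambda f\|_{L_p}^p\geq2^{-p}\sum_{j,k}|B_{j,k}|^{1-p}\gtrsim|X|\rho^{-dp}\sum_{j\geq0}8^{-jd(p-1)}\gtrsim\frac{1}{p-1}\Big(\frac\lambda b\Big)^d(\lambda b)^{-\frac{dp}{2}}.
\]
We take the $p$-th root and use that $d/p+d/2\leq3d/2$.
\end{proof}

\begin{Le}\label{Small}
If $0<\lambda\leq C_2b$, then $\|A_\lambda f-f\|_{L_p}\gtrsim p^*\lambda\,b^{d/p-d-1}$.
\end{Le}

\begin{proof}
Let $F=A_\lambda f-f$. For every $\tau\in(0,1]$,
\begin{equation}\label{Linear}
\big|\hat F(\tau(e_1+z))-i\lambda\scp{y_0}{z}\big|\lesssim\lambda b|z|^2,\qquad z\in\R^d.
\end{equation}
Indeed, if $|z|\leq1/2$, then $\hat F(\tau(e_1+z))=e^{i\lambda\Phi(e_1+z)}-1$ and $|\Phi(e_1+z)|\leq2|z|$. By \eqref{Taylor}, the left-hand side of \eqref{Linear} is then at most $2(\lambda^2+\lambda b)|z|^2$. If $|z|>1/2$, it is at most $\pi\lambda+\lambda|z|\lesssim\lambda|z|^2$.

Let $g(x)=\scp{y_0}{x}\psi(x)$. Since $g(0)=0$ and $\nabla g(0)=y_0$, we have
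\[
\Big|\int\scp{y_0}{\zeta}\,\hat g(-\zeta)\,d\zeta\Big|=\frac{1}{2\pi}.
\]
Let $L=C_3b$ and $R\geq L$. We use \eqref{Packet} with $x_0=0$ and $\xi_0=(L/R)e_1$, and then \eqref{Linear} with $\tau=L/R$ and $z=\zeta/L$. If $C_3$ is large enough, this gives
\[
\int\limits_{B_R(0)}|F(x)|\frac{|x|}{R}\,dx\geq\frac{\lambda}{2\pi L}-O\Big(\frac{\lambda b}{L^2}\Big)\geq\frac{\lambda}{4\pi L}.
\]
By H\"older's inequality,
\[
\Big(\frac\lambda b\Big)^pR^{-d(p-1)}\lesssim\int\limits_{B_R(0)}|F(x)|^p\frac{|x|}{R}\,dx,\qquad R\geq L.
\]
We integrate this over $R\geq L$ with respect to $dR/R$. Since $\int_{|x|}^\infty|x|R^{-2}\,dR=1$, we obtain
\[
\frac{1}{p-1}\Big(\frac\lambda b\Big)^pb^{-d(p-1)}\lesssim\|F\|_{L_p}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Below}]
The case $\lambda\geq C_2b$ is Lemma \ref{Large}. Let $\lambda\leq C_2b$. The norm of a multiplier is not smaller than the $L_\infty$ norm of its symbol, so $\|A_\lambda\|_{L_p\to L_p}\geq1$. Hence $\|A_\lambda f-f\|_{L_p}\lesssim\|A_\lambda\|_{L_p\to L_p}$. Since $1+\lambda\lesssim b$, Lemma \ref{Small} yields
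\[
\|A_\lambda\|_{L_p\to L_p}\gtrsim p^*\lambda\,b^{-\frac d2-1}b^{\frac dp-\frac d2}\gtrsim p^*\,b^{-\frac{3d}{2}}\min(1,\lambda)(1+\lambda)^{\frac dp-\frac d2}.\qedhere
\]
\end{proof}

\section{Estimate from above}\label{SAbove}

For a bounded function $m$ on $S^{d-1}$, let $T_m$ be the multiplier with the symbol $m(\xi/|\xi|)$. We have
\begin{equation}\label{Interpolation}
\|T_m\|_{L_p\to L_p}\lesssim p^*\,\|T_m\|_{L_1\to L_{1,\infty}}^{|2/p-1|}\,\|m\|_{L_\infty}^{1-|2/p-1|},\qquad p\in(1,\infty).
\end{equation}
For $p\leq4/3$ this is the Marcinkiewicz theorem between $L_1$ and $L_2$, with the constant given in \cite[Theorem 1.3.2]{Grafakos}. The Riesz--Thorin theorem extends it to $p\in[4/3,2]$, and duality to $p>2$.

To estimate the weak type norm we follow \cite[Section 3]{BK}. The tool is a particular case of a theorem of Seeger.

\begin{Th}[\cite{Seeger}]\label{Rough}
Let $\Omega\in L_2(S^{d-1})$ have mean value zero. Then convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-d}$ acts from $L_1$ to $L_{1,\infty}$ with norm at most $C_d\|\Omega\|_{L_2}$.
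\end{Th}

Let $m$ be smooth and let $m=\sum_{j\geq0}Y_j$ be its expansion in spherical harmonics. According to \cite[Chapter IV, \S4]{SW}, the operator $T_m-Y_0\,\mathrm{Id}$ has the form described in Theorem \ref{Rough}, with
\[
\Omega=\pi^{-\frac d2}\sum_{j\geq1}i^j\,\frac{\Gamma((j+d)/2)}{\Gamma(j/2)}\,Y_j.
\]
The coefficients are $O(j^{d/2})$, and so
\begin{equation}\label{WeakSobolev}
\|T_m\|_{L_1\to L_{1,\infty}}\lesssim\|m\|_{W_2^{d/2}(S^{d-1})}.
\end{equation}
Convergence in $W_2^{d/2}(S^{d-1})$ implies uniform convergence. Hence \eqref{WeakSobolev} extends to all $m$ in this space by approximation.

\begin{Le}\label{Composition}
If $\varphi\in W_2^{d/2}(S^{d-1})$ is real-valued, then $\|e^{i\lambda\varphi}\|_{W_2^{d/2}(S^{d-1})}\lesssim|\lambda|^{d/2}$ for $|\lambda|\geq1$.
\end{Le}

Composition estimates of this type are known in much greater generality, see \cite{BM,MS}. A short proof of the case we need is given in the appendix.

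\begin{proof}[Proof of Theorem \ref{Main}]
The upper bound in \eqref{Weak} follows from \eqref{WeakSobolev} and Lemma \ref{Composition}. It implies the upper bound in \eqref{Strong} by \eqref{Interpolation}. So far we have used only that $\varphi\in W_2^{d/2}$. The lower bound in \eqref{Strong} is contained in Theorem \ref{Below}. Its case $p=4/3$, combined with \eqref{Interpolation}, gives $|\lambda|^{d/4}\lesssim\|A_\lambda\|_{L_1\to L_{1,\infty}}^{1/2}$, which is the lower bound in \eqref{Weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Threshold}]
We will use the bound $\|e^{i\lambda\varphi}\|_{C^s}\lesssim|\lambda|^s$ for $\varphi\in C^s$, $s\geq1$, and $|\lambda|\geq1$. It follows from the chain rule.

Let $s>s_0$. The lower bound is given by Theorem \ref{Below}. To prove the upper one, we mollify $e^{i\lambda\varphi}$ in local coordinates at the scales $(2^j|\lambda|)^{-1}$, $j\geq0$. We use a compactly supported kernel whose moments of orders $1,\ldots,\lceil s\rceil$ vanish. Taking consecutive differences, we get
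\[
e^{i\lambda\varphi}=\sum_{j\geq0}m_j,\qquad\|m_j\|_{C^k}\lesssim2^{-js}(2^j|\lambda|)^k,\quad k=0,1,\ldots,d.
\]
Consequently, $\|m_j\|_{W_2^{d/2}}\lesssim2^{-js}(2^j|\lambda|)^{d/2}$. By \eqref{Interpolation} and \eqref{WeakSobolev},
\[
\|T_{m_j}\|_{L_p\to L_p}\lesssim2^{-js}(2^j|\lambda|)^{d|\frac12-\frac1p|},
\]
and it remains to sum over $j$.

If $s<2$, a counterexample is given by Proposition \ref{Example}. Finally, let $2\leq s<d|1/2-1/p|$ and suppose that the assertion is true. Let $c_k$ be the Fourier coefficients of a smooth $2\pi$-periodic function that equals $t$ for $t\in[-1,1]$. Every real $\varphi\in C^s$ with $|\varphi|\leq1$ satisfies $\varphi=\sum_kc_ke^{ik\varphi}$, so $T_\varphi=\sum_kc_kA_k$ is bounded on $L_p$. By linearity and the closed graph theorem, $\|T_m\|_{L_p\to L_p}\lesssim\|m\|_{C^s}$ for all $m\in C^s$. Then $\|A_\lambda\|_{L_p\to L_p}\lesssim|\lambda|^s$ for every smooth phase, which contradicts Theorem \ref{Main}.
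\end{proof}

\section{Example for $d\geq3$}\label{SExample}

The existence of $C^{1,\alpha}$ phases with anomalously slow growth was discovered by Lebedev \cite{Leb1,Leb2}, for the $\ell_p$ norms of Fourier coefficients on the torus. Here the phase has to be homogeneous, and we have to bound the multiplier norm.

We may assume that $\alpha>1/2$ and, passing to adjoints, that $\lambda\geq1$. Let $q=2^{-1/\alpha}<1/2$. Consider the self-similar Cantor set in $[0,1]$ whose $n$-th generation $E_n$ consists of $2^n$ intervals of length $q^n$. Let $\omega$ be its Cantor function, extended by $1$ to $[1,\infty)$. It is $\alpha$-H\"older. The function
\[
P(t)=\int_0^{|t|}\omega(\tau)\,d\tau
\]
is non-negative, has $\alpha$-H\"older derivative, and satisfies $P(t)\geq1$ for $|t|\geq2$. For every $n$, it is affine on each of the $2^{n+1}$ intervals that form $[-2,2]\setminus(E_n\cup-E_n)$.

Take $H\in C^\infty(\R)$ with $H(0)=1$ and $H=0$ on $[1,\infty)$. Write $\xi''=(\xi_4,\ldots,\xi_d)$; this variable is absent when $d=3$. Set
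\[
\Phi(\xi)=H\bigg(P\Big(\frac{\xi_1}{\xi_3}\Big)+P\Big(\frac{\xi_2}{\xi_3}\Big)+\frac{|\xi''|^2}{\xi_3^2}\bigg)\quad\text{if }\xi_3>0,\qquad\Phi(\xi)=0\quad\text{otherwise}.
\]
This function vanishes outside the cone $\{|\xi_1|,|\xi_2|\leq2\xi_3,\ |\xi''|\leq\xi_3\}$. Its restriction $\varphi$ to the sphere is non-constant and belongs to $C^{1,\alpha}$.

Choose a non-negative $\beta\in C_0^\infty((1/2,2))$ such that $\sum_{j\in\Z}\beta(2^{-j}t)=1$ for $t>0$. Let
\[
M(\xi)=\beta(\xi_3)\big(e^{i\lambda\Phi(\xi)}-1\big),
\]
and let $K$ be the inverse Fourier transform of $M$. The support of $M$ lies in a ball independent of $\lambda$.

\begin{Le}\label{Kernel}
There is $\eta\in(0,1)$ such that $\int|K(x)|(1+|x|)^\eta\,dx\lesssim\lambda^{d/2-\eta}$.
\end{Le}

\begin{proof}
Choose $\theta>0$ such that $s=3/2+3\theta<1+\alpha$. Let $\eta\in(0,\theta]$ and $\Lambda\geq1$ be parameters. We split the integral at $|x|=\Lambda\lambda$.

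\emph{The outer part.} Let $\nu$ be a multiindex that involves only the variables $\xi''$, with $|\nu|\leq d$, and let $M_\nu=\lambda^{-|\nu|}\partial^\nu M$. All derivatives of $\Phi$ with respect to $\xi''$ are locally of class $C^{1,\alpha}$ away from the origin. Therefore $\|M_\nu\|_{L_\infty}\lesssim1$ and $\|M_\nu\|_{C^{1,\alpha}}\lesssim\lambda^{1+\alpha}$. It follows that the second difference with step $z$ satisfies $\|\Delta_z^2M_\nu\|_{L_2}\lesssim\min(1,(\lambda|z|)^{1+\alpha})$. By Plancherel's theorem,
\[
\int|x|^{2s}\,\big|(x/\lambda)^\nu K(x)\big|^2\,dx\asymp\int\|\Delta^2_zM_\nu\|_{L_2}^2\frac{dz}{|z|^{d+2s}}\lesssim\lambda^{2s}.
\]
Together with the bounds $\|M_\nu\|_{L_2}\lesssim1$, this shows that
\[
\big\|(1+|x|/\lambda)^s(1+|x''|/\lambda)^dK(x)\big\|_{L_2}\lesssim1.
\]
The function $(1+|x|)^{-3-2\theta}(1+|x''|)^{-2d}$ is integrable on $\R^d$. Thus, by the Cauchy--Schwarz inequality,
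\begin{equation}\label{Outer}
\int\limits_{|x|>\Lambda\lambda}|K(x)|(1+|x|)^\eta\,dx\leq\lambda^\eta\Lambda^{-\theta}\int|K(x)|\Big(1+\frac{|x|}{\lambda}\Big)^{2\theta}dx\lesssim\lambda^{\frac d2+\eta}\Lambda^{-\theta}.
\end{equation}

\emph{The inner part.} Fix $n\geq0$. For two component intervals $I$ and $J$ of $[-2,2]\setminus(E_n\cup-E_n)$, let $M_{I,J}$ be the product of $M$ and the characteristic function of the convex cone $\{\xi_3>0,\ \xi_1/\xi_3\in I,\ \xi_2/\xi_3\in J\}$. Let $K_{I,J}$ be its inverse Fourier transform. On this cone, $M$ depends on $(\xi_1,\xi_2)$ only through one linear form. Hence there is a unit vector $e$ in the $(\xi_1,\xi_2)$-plane such that, on every line parallel to $e$, the function $M_{I,J}$ is a constant multiple of the characteristic function of an interval. Since $|M|\leq2$, we get
\[
\|M_{I,J}(\cdot+te)-M_{I,J}\|_{L_2}^2\lesssim|t|,
\]
uniformly in $n$, $I$, and $J$. Averaging over $t\in[0,\lambda^{-1/2}]$ and using Plancherel's theorem, we obtain
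\[
\int\limits_{|\scp{x}{e}|>\sqrt\lambda}|K_{I,J}(x)|^2\,dx\lesssim\lambda^{-\frac12}.
\]
The part of the ball $|x|\leq\Lambda\lambda$ where $|\scp{x}{e}|\leq\sqrt\lambda$ has measure $O((\Lambda\lambda)^d\lambda^{-1/2})$, and $\|K_{I,J}\|_{L_2}\lesssim1$. By the Cauchy--Schwarz inequality, the integral of $|K_{I,J}|$ over this ball is $O((\Lambda\lambda)^{d/2}\lambda^{-1/4})$. The remainder $M-\sum_{I,J}M_{I,J}$ is bounded by $2$ and vanishes outside a set of measure $O((2q)^n)$. Therefore,
\[
\int\limits_{|x|\leq\Lambda\lambda}|K(x)|\,dx\lesssim(\Lambda\lambda)^{\frac d2}\Big(4^n\lambda^{-\frac14}+(2q)^{\frac n2}\Big).
\]
Choose $n$ with $4^n\leq\lambda^{1/8}<4^{n+1}$. Since $2q<1$, the last factor is $O(\lambda^{-\delta})$ for some $\delta=\delta(\alpha)\in(0,1/8]$. Now put $\Lambda=\lambda^{\delta/d}$. Combining the last estimate with \eqref{Outer}, we arrive at
\[
\int|K(x)|(1+|x|)^\eta\,dx\lesssim\lambda^{\frac d2+2\eta-\frac\delta2}+\lambda^{\frac d2+\eta-\frac{\theta\delta}{d}}.
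\]
This proves the lemma for all sufficiently small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Example}]
Let $K_j(x)=2^{jd}K(2^jx)$. Bernstein's inequality $\|\nabla K\|_{L_1}\lesssim\|K\|_{L_1}$ and Lemma \ref{Kernel} imply
\[
\int\limits_{|x|>2|z|}|K_j(x-z)-K_j(x)|\,dx\lesssim\lambda^{\frac d2-\eta}\min\big(2^j|z|,(2^j|z|)^{-\eta}\big).
\]
Thus the kernels $\sum_{|j|\leq N}K_j$ satisfy H\"ormander's condition with a constant $O(\lambda^{d/2-\eta})$ independent of $N$. Their Fourier transforms are bounded by $2$ and tend to $e^{i\lambda\Phi}-1$ pointwise. The Calder\'on--Zygmund theorem and a passage to the limit give $\|A_\lambda\|_{L_1\to L_{1,\infty}}\lesssim\lambda^{d/2-\eta}$. By \eqref{Interpolation}, the proposition holds with $\kappa=d-2\eta$.
\end{proof}

\section{Rough phases for $d=2$}\label{SPlane}

We identify functions on $S^1$ with $2\pi$-periodic functions and use the planar case of a general lower bound of Bulj and Kova\v{c}.

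\begin{Th}[Theorem 4 in \cite{BK}]\label{BKLower}
Let $p\in(1,2]$ and let $m$ be a bounded Borel function on $S^1$. Given a trigonometric polynomial $U=\sum_{k\neq0}u_ke^{ik\theta}$, set
\[
V=\sum_{k\ne0}i^{-|k|}\gamma_{|k|}u_ke^{ik\theta},\qquad\gamma_j=\pi^{1-\frac2p}\,\frac{\Gamma(j/2+1/p)}{\Gamma(j/2+1-1/p)}.
\]
Then $\|T_m\|_{L_p\to L_p}\|U\|_{L_{p^*}(S^1)}\gtrsim p^*\big|\int_0^{2\pi}m\overline V\,d\theta\big|$, with an absolute constant.
\end{Th}

By Stirling's formula, $\gamma_j\asymp j^{2/p-1}$ uniformly in $p\in(1,2]$ and $j\geq1$.

\begin{proof}[Proof of Proposition \ref{Plane}]
In view of the proof of Theorem \ref{Main}, we only need the lower bound in \eqref{Strong}, and only for $p\leq2$ and $\lambda\geq1$. Let $m_k$ be the Fourier coefficients of $m=e^{i\lambda\varphi}$. Consider the probability measure $\mu_\lambda=\sum_k|m_k|^2\delta_{k/\lambda}$ on the line. By Parseval's identity,
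\[
\int e^{ist}\,d\mu_\lambda(t)=\frac{1}{2\pi}\int_0^{2\pi}e^{i\lambda(\varphi(\theta+s/\lambda)-\varphi(\theta))}\,d\theta.
\]
Let $\mu_\infty$ be the distribution of $\varphi'$ with respect to $d\theta/(2\pi)$. The function $\varphi$ is continuous and almost everywhere differentiable. By dominated convergence and L\'evy's continuity theorem, $\mu_\lambda$ is weakly continuous in $\lambda\in[1,\infty]$. None of these measures equals $\delta_0$, because $\varphi$ is absolutely continuous and non-constant. By the compactness of $[1,\infty]$, there is a non-negative $\beta\in C_0^\infty((0,\infty))$ such that
\[
\sum_k\beta(|k|/\lambda)|m_k|^2=\int\beta(|t|)\,d\mu_\lambda(t)\geq1\qquad\text{for all }\lambda\geq1.
\]

Apply Theorem \ref{BKLower} with $u_k=i^{|k|}\beta(|k|/\lambda)m_k$. Then $U$ is the convolution of $m$ with the sum of the two kernels $\sum_k\beta(\pm k/\lambda)e^{ik(\theta\pm\pi/2)}$. By the Poisson summation formula, their $L_1$ norms are bounded uniformly in $\lambda$, so $\|U\|_{L_\infty}\lesssim1$. Hence
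\[
\|A_\lambda\|_{L_p\to L_p}\gtrsim p^*\sum_{k\neq0}\gamma_{|k|}\,\beta(|k|/\lambda)|m_k|^2\gtrsim p^*\lambda^{\frac2p-1}.\qedhere
\]
\end{proof}

\section{Appendix}

We prove Lemma \ref{Composition}, assuming $\lambda\geq1$. We need Moser's consequence of the Gagliardo--Nirenberg inequalities \cite{Moser}. It says that if $k$ is an integer and $g\in W_2^k(\R^n)\cap L_\infty(\R^n)$, then
\begin{equation}\label{Product}
\|\partial^{\nu_1}g\cdots\partial^{\nu_j}g\|_{L_2}\lesssim\|g\|_{L_\infty}^{j-1}\|g\|_{W_2^k},\qquad|\nu_1|+\ldots+|\nu_j|\leq k.
\end{equation}

Let $d$ be even. In local coordinates, a derivative of $e^{i\lambda\varphi}$ of order at most $d/2$ is a linear combination of the terms $\lambda^je^{i\lambda\varphi}\partial^{\nu_1}\varphi\cdots\partial^{\nu_j}\varphi$ with $j\leq\sum_i|\nu_i|\leq d/2$. Since $\varphi$ is bounded, the lemma follows from \eqref{Product}.

Let $d$ be odd and put $k=(d+1)/2$. By the trace theorem, $\varphi$ is the restriction to $S^{d-1}$ of a real-valued function $g\in W_2^k(\R^d)\subset L_\infty(\R^d)$. Take $\chi\in C_0^\infty((-1/2,1/2))$ with $\chi(0)=1$. By the trace theorem again, it suffices to show that
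\[
\big\|\chi\big(\lambda(|\xi|-1)\big)e^{i\lambda g(\xi)}\big\|_{W_2^k(\R^d)}\lesssim\lambda^{k-\frac12}.
\]
A derivative of order at most $k$ of this function vanishes outside the layer $\big||\xi|-1\big|\leq1/(2\lambda)$. On the layer, it is dominated by a finite sum of the terms
\[
\lambda^{l+j}|\partial^{\nu_1}g\cdots\partial^{\nu_j}g|,\qquad l,j\geq0,\quad|\nu_i|\geq1,\quad l+\sum_i|\nu_i|\leq k.
\]
If $l+j\leq k-1$, the $L_2$ norm of such a term is $O(\lambda^{k-1})$ by \eqref{Product}. If $l+j=k$, then all the $|\nu_i|$ equal $1$, and the term does not exceed $\lambda^k|\nabla g|^j$. The traces of $\nabla g$ on the spheres $|\xi|=t$, $t\in[1/2,3/2]$, are uniformly bounded in $W_2^{d/2-1}$. By the Sobolev embedding, they are uniformly bounded in $L_{2d-2}$. Since $2j\leq d+1\leq2d-2$, the integral of $|\nabla g|^{2j}$ over the layer is $O(1/\lambda)$. The $L_2$ norm of the term is therefore $O(\lambda^{k-1/2})$, as required.

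\begin{thebibliography}{99}

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. \textbf{1} (2001), 387--404.

\bibitem{Bulj} A. Bulj, \emph{Generic norm growth of powers of homogeneous unimodular Fourier multipliers}, arXiv:2308.10582.

\bibitem{BK} A. Bulj and V. Kova\v{c}, \emph{Asymptotic behavior of $L^p$ estimates for a class of multipliers with homogeneous unimodular symbols}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4539--4567; numbering as in arXiv:2203.04035.

\bibitem{DPV} O. Dragi\v{c}evi\'c, S. Petermichl, and A. Volberg, \emph{A rotation method which gives linear $L^p$ estimates for powers of the Ahlfors--Beurling operator}, J. Math. Pures Appl. (9) \textbf{86} (2006), 492--509.

\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

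\bibitem{JP} R. L. Jerrard and M. R. Pakzad, \emph{Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension}, arXiv:1405.4765.

\bibitem{Leb1} V. Lebedev, \emph{Quantitative estimates in Beurling--Helson type theorems}, arXiv:1112.5677.

\bibitem{Leb2} V. Lebedev, \emph{Estimates in Beurling--Helson type theorems. Multidimensional case}, Math. Notes \textbf{90} (2011), 373--384; arXiv:1201.0403.

\bibitem{Mazya} V. Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory \textbf{90} (2018), Paper No. 25.

\bibitem{MH} V. G. Maz'ya and Ju. E. Ha\u{\i}kin, \emph{The continuity of singular integral operators in normed spaces}, Vestnik Leningrad. Univ. (1976), no. 1, 28--34.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{An elementary proof of the Brezis and Mironescu theorem on the composition operator in fractional Sobolev spaces}, J. Evol. Equ. \textbf{2} (2002), 113--125.

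\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations. I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

\bibitem{Seeger} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Stolyarov} D. Stolyarov, \emph{On Fourier multipliers with rapidly oscillating symbols}, arXiv:2203.04881.

\end{thebibliography}

\end{document}
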